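# Rational summability for algebraic correspondences

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an algebraic correspondence $(x,y)$ on a curve in characteristic zero, we consider the problem of deciding whether a rational function $h$ has the form $f(y)-f(x)$, and more generally of finding the rational solutions of a linear system $F(y)=AF(x)+H$. We give an algorithm that works for every curve, every correspondence, and every rank. It rests on a uniform trichotomy: a correspondence has a bounded generic orbit, or preserves a pluridifferential of bounded size, or satisfies a quadratic isoperimetric inequality for all finite sets of points. As applications, we solve the problem of separating variables on an arbitrary algebraic curve, and we bound the exceptional finite orbits of a correspondence in terms of its genus and degree alone.

## 1. Introduction

Let $X$ be a curve over an algebraically closed field $k$ of characteristic zero, with function field $K$. A *correspondence* on $X$ is a finite disjoint union $\Gamma$ of curves together with two morphisms $x,y:\Gamma\to X$ that are nonconstant on each component. Every $f\in K$ has two pullbacks $f(x),f(y)$ in the ring $k(\Gamma)$ of rational functions on $\Gamma$. This paper solves the following.

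**Summability Problem for correspondences.** Given $h\in k(\Gamma)$, decide whether $h=f(y)-f(x)$ for some $f\in K$. More generally, given $A\in\mathrm{GL}_r(k(\Gamma))$ and $H\in k(\Gamma)^r$, find all $F\in K^r$ such that
$$F(y)=A\,F(x)+H.\tag{1.1}$$

When $\Gamma$ is the graph of a non-torsion translation on an elliptic curve, the first question is the elliptic summability problem. Arreche and Babbitt [AB] found a complete obstruction for it by adding two panorbital residues to the orbital residues of [DHRS]. Algorithms for rational solutions are known for shifts and $q$-dilations [Ab], for Mahler operators [CDDM], and for elliptic translations over number fields [Co]. In each of these cases the substitution is a single map whose iterates are well understood.

In general, regard each $c\in\Gamma(k)$ as an edge from $x(c)$ to $y(c)$, and call the connected components of the resulting graph on $X(k)$ the *orbits*. If the orbit of the generic point is finite, there is a nonconstant invariant function [Fr], and (1.1) is a problem in linear algebra. If it is infinite, one must locate the poles of $F$. They form a finite set which is left by only a few known edges. But such a set could be an exceptional finite orbit, or a huge region inside an infinite orbit, and exploring the graph does not tell us when to stop looking.

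This difficulty arises in the enumeration of walks in the quarter plane, where one needs to know whether a function on the kernel curve *decouples* as $f(x)+g(y)$ [BBR]. For small steps this leads to elliptic summability [HS]. For large steps it leads to many-valued correspondences, and Bonnet and Hardouin [BH] decided decoupling when the generic orbit is finite. Buchacher [Bu1] posed the problem for an arbitrary plane curve, and gave a conjectural semi-algorithm when the generic orbit is infinite. Concerning the orbits themselves, a correspondence with infinite generic orbit has only finitely many finite ones [Be, BMT]; see also [Kr] for the étale case and [PS] for counts of orbits of prescribed size. Bounding their *size* is left open in [Be, Introduction] and [Bu2, Problem 1].

Our main result is the following.

**Theorem 1.1.** *Let $k$ be the algebraic closure of an explicitly given finitely generated field of characteristic zero. There is an algorithm which, given $X$, $\Gamma$, $A$ and $H$, computes all solutions $F\in K^r$ of (1.1). In particular, summability is decidable for every correspondence on every curve.*

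The output is a particular solution, if there is one, and a finite basis of the homogeneous solutions. The basis is over $k$ if the generic orbit is infinite, and over $k(u)$ for a computed invariant function $u$ otherwise.

The geometric input is the next theorem. For a finite set $D\subset X(k)$, let $\partial D$ be the set of edges with exactly one end in $D$. A *pluridifferential* of *weight* $j\geq1$ is a nonzero rational section $\omega$ of $(\Omega_X^1)^{\otimes j}$. It is *invariant* if $x^*\omega=y^*\omega$.

**Theorem 1.2.** *There is a computable function $B=B(\kappa)$ with the following property. If the genus of $X$, the total genus of $\Gamma$, $\deg x$ and $\deg y$ are at most $\kappa$, then at least one of the following holds.*

1. *The generic orbit has at most $B$ points.*
2. *There is an invariant pluridifferential of weight at most $B$ with at most $B$ poles, counted with multiplicity.*
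3. *Every finite set $D\subset X(k)$ satisfies $|D|\leq B\,(|\partial D|+1)^2$.*

The idea of the proof is as follows. A set $D$ of $N$ points with small boundary carries canonical first-order data, which the correspondence transports by affine maps. We build an auxiliary polynomial on $X\times X\times\mathbb A^2$ that vanishes on the $N^2$ resulting lines, and whose degree in $X\times X$ is only $\varepsilon N$. It must vanish along all iterates of $\Gamma$, and this produces an invariant connection. The residue theorem then yields a finite orbit much smaller than $D$. A second auxiliary polynomial, built from $D$ and this orbit, yields an invariant pluridifferential.

Several tools are borrowed. The auxiliary polynomial is in the tradition of Thue, Siegel and Stepanov, and the gain from lifting first-order data to a higher dimension is familiar from [ESZ]. We use a theorem of DeVos and Mohar [DM] on vertex-transitive graphs. The analysis of nearly Euclidean ramification resembles that in [NZ], and our use of generalized Jacobians follows the theory of autonomous differential equations [NPT]. The final pole bounds adapt Abramov's dispersion and indicial arguments [Ab].

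Section 2 treats correspondences with an invariant pluridifferential, which we call *flat*. Section 3 treats the others and proves Theorem 1.2. Section 4 proves Theorem 1.1, and Section 5 contains the applications. Our bounds are effective but far from practical. Characteristic zero is essential for Theorem 1.2 (Example 3.5).

## 2. Flat setting

### 2.1. Reminders and notation

Curves are smooth, projective and irreducible. We write $g$ for the genus of $X$ and $\Gamma_i$ for the components of $\Gamma$. The degree of a rational function is that of its polar divisor, summed over components, and $\mathcal L(E)$ is the Riemann–Roch space of a divisor $E$.

We fix $\kappa\geq2$ as in Theorem 1.2. *Bounded* means bounded by a computable function of $\kappa$, and the constants in $O(\cdot)$ are bounded.

Adjoining to $\Gamma$ its transpose at most doubles $\kappa$ and $|\partial D|$, and changes neither the orbits nor the invariant pluridifferentials. We assume this has been done, so that paths can always follow edges from $x$ to $y$.

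Let $\xi\in X(\overline K)$ be the generic point. Its orbit $\mathcal O$ in the graph on $X(\overline K)$ is the *generic orbit*. Let $G$ be the group of $k$-automorphisms of $\overline K$ that preserve $\mathcal O$. For $\eta\in\mathcal O$, the isomorphism $k(\xi)\to k(\eta)$ extends to an automorphism of $\overline K$. So $G$ is transitive on $\mathcal O$, and the stabilizer of $\eta$ is $\mathrm{Gal}(\overline K/k(\eta))$. Pullback by $\xi$ identifies the invariant functions and pluridifferentials on $X$ with the $G$-fixed functions and pluridifferentials of $\overline K$. We write $b(n)$ for the size of a ball of radius $n$ in $\mathcal O$.

Call $\Gamma$ *$B$-flat* if it satisfies (2) of Theorem 1.2 for the number $B$.

**Remark 2.1.** Fix a point $o$ and a nonzero $1$-form $\varpi$ with boundedly many poles. A pluridifferential witnessing $B$-flatness is $(f_1/f_2)\varpi^j$ with $f_1,f_2\in\mathcal L(m[o])$, where $m$ is computable from $\kappa$ and $B$. Its invariance is a system of polynomial equations in the coordinates of $f_1,f_2$. Solvability with $f_1f_2\ne0$ is decidable, and is independent of the algebraically closed ground field.

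Thus we may take $k=\mathbb C$ in proving Theorem 1.2, and we do so in Sections 2 and 3. Call a point *general* if it is not defined over a countable algebraically closed field $k_0$ over which all the data at hand are defined. The orbit of a general point is isomorphic to $\mathcal O$, and all its vertices and edges are general.

Let $e_x,e_y$ denote ramification indices, and let $\Sigma_0$ be the set of edges at which $x$ or $y$ ramifies. By Hurwitz's formula, $|\Sigma_0|\leq8\kappa$. A *piece* is a component of the graph obtained by deleting $\Sigma_0$. At most $16\kappa$ pieces fail to be whole orbits. Put $R=\kappa^{8\kappa}$.

Call a function $\rho:X(k)\to k$ *compatible* if $e_x(c)\rho(x(c))=e_y(c)\rho(y(c))$ for every edge $c$. For example, $\operatorname{ord}\omega+j$ is compatible if $\omega$ is invariant of weight $j$.

**Lemma 2.2.** *A compatible function $\rho$ is constant on pieces. If $p,q$ lie in one orbit, then $\rho(q)=(a/a')\rho(p)$ for some integers $1\leq a,a'\leq R$.*

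*Proof.* Multiply the defining relations along a path without repeated edges. ∎

A vertex-transitive graph is *ring-like with blocks of size $w$* if its vertices are partitioned into blocks of size $w$, arranged in a cycle or a two-way infinite path, in such a way that every automorphism permutes the blocks and induces an automorphism of that cycle or path. This is the part of the definition in [DM] that we need.

**Theorem 2.3** ([DM, Theorem 1.9 and Corollary 1.17]). *Let $\mathcal G$ be a connected, locally finite, vertex-transitive graph.*

1. *Let $V$ be a finite connected set of vertices with $|V|\leq|\mathcal G|/2$ and at most $l$ neighbours outside $V$. If $\operatorname{diam}\mathcal G\geq31(l+1)^2$, then either $|V|\leq2l^3+l^2$, or $\mathcal G$ is ring-like with blocks of size at most $l$.*
2. *If $\mathcal G$ is infinite and not ring-like, then its balls of radius $n$ have more than $n(n+1)/2$ vertices.*

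### 2.2. Ring-like orbits and local invariants

**Lemma 2.4.** *Suppose $\mathcal O$ is ring-like, with more than $84\kappa$ blocks of size $w$. Then there is an invariant pluridifferential of weight $12$ whose polar degree is bounded in terms of $\kappa$ and $w$.*

*Proof.* Let $G_1$ be the kernel of the action of $G$ on the blocks. Since $\mathcal O$ is connected, $\xi$ has a neighbour $\xi'$ whose block is neither equal nor antipodal to that of $\xi$. An element fixing both blocks lies in $G_1$, so the fixed field $K_1$ of $G_1$ is contained in $k(\xi,\xi')$. Each element of $k(\xi,\xi')$ has at most $w^2$ images under $G_1$, so $[k(\xi,\xi'):K_1]\leq w^2$. As $k(\xi,\xi')$ embeds in some $k(\Gamma_i)$, the field $K_1$ is that of a curve $W$ of genus at most $\kappa$.

An element of $G$ acting trivially on $K_1$ maps $\xi$ into $G_1\xi$, and so fixes its block. Hence the image of $G$ in $\operatorname{Aut}W$ has order greater than $84\kappa$, and $W$ has genus at most $1$ by Hurwitz's bound.

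In genus $1$, the twelfth power of a holomorphic form is fixed by $G$. In genus $0$, note that $G/G_1$ embeds in a dihedral group, so its image has a nontrivial cyclic subgroup of index at most $2$. If that subgroup has two fixed points, then $G$ fixes $(dz/z)^{12}$ in a suitable coordinate. If it has one, then $G$ acts by maps $z\mapsto\pm z+a$ and fixes $(dz)^{12}$.

In each case the $G$-fixed form comes from an invariant $\omega$ on $X$. Its pullback to the curve with function field $k(\xi,\xi')$ has polar degree at most $24w^2$. That curve has bounded ramification over $X$, which bounds the polar degree of $\omega$. ∎

A *local invariant of order $e\ge1$* on a piece $E$ is a family of holomorphic germs $I_p$, for $p\in E$, such that $I_p$ vanishes to order $e$ at $p$, and $I_{x(c)}\circ x=I_{y(c)}\circ y$ near each unramified edge $c$ of $E$.

**Lemma 2.5.** *There is $B_e$, computable from $\kappa$ and $e$, such that the following holds if $\Gamma$ is not $B_e$-flat. If a finite piece $E$ has a local invariant of order $e$, and $e|E|\leq|\mathcal O|/2$, then $|E|\leq B_e$.*

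*Proof.* For small $\tau\neq0$, let $V_\tau$ consist of the $e|E|$ solutions of $I_p=\tau$ near the points $p\in E$. For all but countably many $\tau$, these solutions are general.

Every edge starting at a point of $V_\tau$ near $p$ is close to an edge $c$ starting at $p$. If $c$ is unramified, the nearby edge ends in $V_\tau$. Moreover every such $c$ has a nearby edge starting at the given point. So a connected component $V$ of $V_\tau$ satisfies $|E|\leq|V|\leq e|E|$, and has at most $l=16e\kappa^2$ outside neighbours.

View $V$ inside $\mathcal O$. If $\operatorname{diam}\mathcal O<31(l+1)^2$, then $|\mathcal O|$ is bounded in terms of $\kappa$ and $e$. Otherwise Theorem 2.3(1) bounds $|V|$, or shows that $\mathcal O$ is ring-like with blocks of size at most $l$. In the last case, either $|\mathcal O|\leq84\kappa l$ or Lemma 2.4 applies. ∎

### 2.3. Bounding invariant pluridifferentials

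**Proposition 2.6.** *Suppose $\mathcal O$ is infinite and $\omega$ is an invariant pluridifferential of weight $j$. Then:*

1. *every finite orbit consists of poles of $\omega$;*
2. *$\Gamma$ is $B$-flat for some $B$ computable from $\kappa$ and $j$.*

*Proof.* Put $\rho=\operatorname{ord}\omega+j$. Wherever $\rho(p)>0$, the expression $I_p=\bigl(\int_p\omega^{1/j}\bigr)^j$ defines a holomorphic germ of order $\rho(p)$. These germs satisfy $I_{x(c)}\circ x=I_{y(c)}\circ y$ at ramified edges too.

If a finite orbit contains a point that is not a pole, then $\rho>0$ on the whole orbit. The solutions of $I_p=\tau$ near that orbit then form a finite union of orbits, which contains general points for suitable $\tau$. This is impossible, proving (1).

The zeros of $\omega$ form a union of finite pieces. By (1) these lie in infinite orbits, so there are at most $16\kappa$ of them. An infinite orbit contains a point where $\rho=j$, so $\rho\leq Rj$ on these pieces by Lemma 2.2. Lemma 2.5 now either proves (2) directly or bounds the zero divisor of $\omega$. In the latter case the polar divisor is bounded too, since $\deg\operatorname{div}\omega=j(2g-2)$. ∎

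**Proposition 2.7.** *If $\mathcal O$ is finite, then $|\mathcal O|$ is bounded or $\Gamma$ is $B$-flat for a bounded $B$.*

*Proof.* Let $N=|\mathcal O|$. The fixed field of $G$ has index $N$ in $K$. It defines a map $\varphi:X\to Z$ of degree $N$ with $\varphi\circ x=\varphi\circ y$. Every fibre is a single orbit: the pairs joined by a path of length at most $N$ form a closed subset of $X\times X$, which contains the generic points of $X\times_ZX$.

The ramification index $e(p)$ of $\varphi$ is compatible. In the fibre over $z$, choose a *main* piece $E$ maximizing $e|E|$, and let $e_z$ be its index. Let $n_z$ be the number of points in the fibre. Call $z$ *deep* if $e_z>100R$. In that case $n_z\leq N/100$ by Lemma 2.2.

If $z$ is not deep, then $e\leq100R^2$ on its fibre. Each non-main piece has $e|E|\leq N/2$, and a local parameter at $z$ pulls back to a local invariant on it. By Lemma 2.5 we may assume that all these pieces have bounded size. There are at most $16\kappa$ of them in total, so $\sum(n_z-N/e_z)=O(1)$, summing over the points that are not deep. Put
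$$\chi=2g_Z-2+\sum_{z\text{ not deep}}\Bigl(1-\frac1{e_z}\Bigr)+\#\{z\text{ deep}\}.$$
Hurwitz's formula $2g-2=N(2g_Z-2)+\sum_z(N-n_z)$ gives
$$N\chi=\sum_{z\text{ deep}}n_z+O(1).\tag{2.1}$$

Suppose $N$ exceeds a suitable bounded number. Hurwitz's formula then allows at most two deep points, so $-O(1/N)\leq\chi\leq1/50+O(1/N)$. Now $-\chi$ is the Euler characteristic of an orbifold with punctures at the deep points and cone orders at most $100R$. For such an orbifold, $\chi>0$ implies $\chi\geq1/42$, and $\chi<0$ implies $\chi\leq-1/(100R)$. Hence $\chi=0$, and by (2.1) the deep fibres have bounded size.

The orbifold is therefore an unmarked elliptic curve, or a sphere with one of the signatures
$$(\infty,\infty),\quad(2,2,\infty),\quad(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).$$
So $Z$ has a pluridifferential of weight $12$ whose order is $-12$ at the deep points and $-12(1-1/e_z)$ elsewhere. Its pullback to $X$ is invariant and has order at least $-12$ everywhere. It has order $0$ on the main pieces over the points that are not deep. Thus its polar degree is bounded. ∎

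### 2.4. Basic examples

**Example 2.8.** For translation by a non-torsion point $s$ on an elliptic curve, the set $\{s,2s,\dots,Ns\}$ has boundedly many boundary edges. Accordingly, the functions
$$-\zeta(z-Ns)+N\zeta(z-s)-(N-1)\zeta(z)\qquad(N\geq2)$$
of [AB] have three poles and are summable, but their sums have $N$ poles. Only alternative (2) of Theorem 1.2 holds. The same is true of rotation of $\mathbb P^1$ by a root of unity of large order, which preserves $dz/z$.

## 3. Non-flat setting

### 3.1. Reminders and notation

Call $\Gamma$ *balanced* if $\deg x=\deg y$ on every component. The unbalanced case is elementary (cf. [Be, §2.1]).

**Lemma 3.1.** *If $\Gamma$ is not balanced, then $|D|=O(|\partial D|+1)$ for every finite set $D$.*

*Proof.* The divisor $x^*D-y^*D$ is supported in $\partial D\cup\Sigma_0$, with coefficients at most $\kappa$ in absolute value. On an unbalanced component, its degree is a nonzero multiple of $|D|$. ∎

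Until the proof of Theorem 1.2, assume that $\Gamma$ is balanced and $\mathcal O$ is infinite.

A *path curve* $P$ of length $n$ is the normalization of a component of the fibre product $\Gamma\times_X\cdots\times_X\Gamma$ parametrizing paths of length $n$. For $n=0$ we take $P=X$. It has edge maps $c_1,\dots,c_n:P\to\Gamma$ and vertex maps $v_0,\dots,v_n:P\to X$. The vertex maps have a common degree $d_P$, and the edge maps have degree at most $d_P$. Every path comes from a point of a path curve.

**Lemma 3.2.** *Let $D$ be a set of $N$ points and $\Sigma\supseteq\Sigma_0\cup\partial D$ a finite set of edges. On a path curve $P$ of length $n$, at least $d_P(N-n|\Sigma|)$ points give paths that lie in $D$ and avoid $\Sigma$.*

*Proof.* The divisor $v_0^*D$ has degree $d_PN$. If a path first uses $\Sigma$ at step $j$, then $v_0$ and $v_{j-1}$ have the same ramification index at the corresponding point, and $v_{j-1}$ maps it into $x(\Sigma)$. For each $j$, such points therefore contribute at most $d_P|\Sigma|$. The remaining points have multiplicity one, and their paths stay in $D$. ∎

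A *cocycle* is a pair $(\alpha,\beta)\in k(\Gamma)^\times\times k(\Gamma)$. It attaches the affine map $t\mapsto\alpha(c)t+\beta(c)$ to an edge $c$. Composing these along a path $\gamma$ gives a map $t\mapsto\alpha_\gamma t+\beta_\gamma$. This defines rational functions $\alpha_P,\beta_P$ on each path curve, and for length $n$ we have
$$\deg\alpha_P+\deg\beta_P\leq2n\,d_P(\deg\alpha+\deg\beta).\tag{3.1}$$

### 3.2. Auxiliary polynomials and invariant sections

The next result says that a section of a cocycle over a large set with small boundary forces a global rational invariant.

**Proposition 3.3.** *Let $0<\varepsilon\leq1/8$ be rational and $M=\lceil8/\varepsilon^2\rceil$. There is an integer $L$, computable from $\kappa$ and $\varepsilon$, with the following property.*

*Let $D$ be a set of $N\geq L$ points and $\Sigma\supseteq\Sigma_0\cup\partial D$ a finite set of edges. Let $(\alpha,\beta)$ be a cocycle with $\alpha^{\pm1},\beta$ regular outside $\Sigma$, and let $a:D\to k$ satisfy*
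$$a(y(c))=\alpha(c)\,a(x(c))+\beta(c)\qquad\text{whenever }c\notin\Sigma,\ x(c)\in D.$$
*Suppose that for some $n>L$ and all path curves $P$ of length at most $n$,*
$$n|\Sigma|\leq\frac N4,\qquad\deg\alpha_P+\deg\beta_P\leq\frac{Nd_P}{4M},\qquad b(n-L)>LN.\tag{3.2}$$
*Then at least one of the following holds:*

*(i) $\alpha^j=f(y)/f(x)$ for some $f\in K^\times$ and $1\leq j\leq M$;*

*(ii) $s(y)=\alpha s(x)+\beta$ for some $s\in K$ with $\deg s\leq\varepsilon N$.*

*If $\beta=0$ and $a$ vanishes nowhere, then (i) holds.*

*Proof.* We call the last situation the multiplicative case.

**Step 1: the auxiliary polynomial.** Choose $o\notin D$ and put $m=\lfloor\varepsilon N\rfloor$. For large $L$, the dimension $\ell$ of $\mathcal L(m[o])$ is at least $\varepsilon N/2$. Consider polynomials $\Phi(p,q;S,T)$ of total degree at most $M$ in $S,T$, with coefficients in $\mathcal L(m[o])\otimes\mathcal L(m[o])$. Impose the conditions
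$$\Phi\bigl(p,q;S,\,a(q)-a(p)S\bigr)=0\ \text{ in }k[S],\qquad\text{for all }p,q\in D.$$
These are $N^2(M+1)$ linear conditions on $\ell^2(M+1)(M+2)/2$ unknowns. Since $\ell^2(M+2)/2>N^2$, there is a solution $\Phi\neq0$.

In the multiplicative case, omit $T$ throughout and impose $\Phi(p,q;a(q)/a(p))=0$. This is possible because $\ell^2(M+1)>N^2$.

**Step 2: vanishing on paths of length at most $n$.** Let $P$ be a path curve of length at most $n$. By (3.2), the function $\Phi(\text{start},\text{end};\alpha_P,\beta_P)$ on $P$ has degree at most
$$2md_P+M(\deg\alpha_P+\deg\beta_P)\leq Nd_P/2.$$
It vanishes at the points supplied by Lemma 3.2, of which there are at least $3Nd_P/4$. So it is identically zero.

For each $i$, fix a basis of $k(\Gamma_i)$ over $x^*K$ consisting of functions $\theta$ of bounded degree, for instance powers of a primitive element of bounded degree. Take $k_0$ large enough that these bases and $\Phi$ are defined over it, and choose a general point $z$. Put
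$$Q_0=\Phi(z,\,\cdot\,;S,T)\in K[S,T].$$
This is nonzero and has coefficients in $\mathcal L(m[o])$.

From now on, paths $\gamma$ start at $z$, and $p_\gamma$ is the endpoint of $\gamma$. For $Q\in K[S,T]$ regular at $p_\gamma$, write $Q(\gamma)=Q(p_\gamma;\alpha_\gamma,\beta_\gamma)$. We have shown that $Q_0(\gamma)=0$ whenever $|\gamma|\leq n$.

**Step 3: vanishing on all paths.** Let $\mu$ be the dimension over $K$ of the space of polynomials of degree at most $M$. For such a polynomial $Q$, put
$$Q^{(i)}=Q(y;\alpha S,\alpha T+\beta)\in k(\Gamma_i)[S,T].$$
Call a $K$-subspace $W$ *stable* if $Q^{(i)}\in k(\Gamma_i)\otimes_{x,K}W$ for all $Q\in W$ and all $i$. For $\theta$ in the chosen basis of $k(\Gamma_i)$, define $\mathcal T_\theta Q=\operatorname{Tr}_x(\theta Q^{(i)})$, taking traces coefficientwise. Then
$$(\mathcal T_\theta Q)(\gamma)=\sum_{c\in\Gamma_i,\ x(c)=p_\gamma}\theta(c)\,Q(\gamma c).$$
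Suppose $Q$ has poles only at $k_0$-points and vanishes on paths of length at most $n'$. Then $\mathcal T_\theta Q$ has poles only at $k_0$-points and vanishes on paths of length at most $n'-1$. If a divisor of degree $d$ bounds the poles of $Q$, then one of degree $\kappa d+O(N)$ bounds those of $\mathcal T_\theta Q$, by (3.2) for length one.

Let $W_j$ be the $K$-span of the polynomials obtained from $Q_0$ by at most $j$ operators $\mathcal T_\theta$. There is $j<\mu$ with $W_j=W_{j+1}$; call this space $W$. It is stable, because the $\mathcal T_\theta Q$ are the coordinates of $Q^{(i)}$ in the trace-dual basis. It has a basis whose members vanish on all paths of length at most $n-\mu$ and whose polar degrees are at most $N$ times a constant computable from $\kappa,\varepsilon$. Choose $L\geq\mu$ so large that a nonzero maximal minor of its coefficient matrix has at most $LN$ zeros.

By (3.2), some path $\gamma_0$ of length at most $n-L$ ends outside these zeros. Let $\mathcal W$ be the subbundle with generic fibre $W$ of the trivial bundle of polynomials on $X$. The fibre of $\mathcal W$ at $p_{\gamma_0}$ is spanned by our basis, so it vanishes at $(\alpha_{\gamma_0},\beta_{\gamma_0})$.

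For an edge $c$ in the orbit of $z$, stability says that the substitution $(S,T)\mapsto(\alpha(c)S,\alpha(c)T+\beta(c))$ maps $\mathcal W_{y(c)}$ into $\mathcal W_{x(c)}$. It is injective, and hence bijective. So $\mathcal W_{p_\gamma}$ vanishes at $(\alpha_\gamma,\beta_\gamma)$ if and only if the same holds for $\gamma c$. The property passes from $\gamma_0$ to the empty path, and then to every path. We conclude that
$$Q(\gamma)=0\quad\text{for every }Q\in W\text{ and every }\gamma\text{ not ending at a pole of }Q.\tag{3.3}$$

**Step 4: the structure of $W$.** Order the monomials first by total degree and then by degree in $T$. Let $Q\in W$ be the monic element with least leading monomial, and let $e$ be its total degree. Our substitution preserves leading monomials, so minimality gives
$$Q(y;\alpha S,\alpha T+\beta)=\alpha^eQ(x;S,T).$$
Write $Q=\sum_lS^lq_l(T)$. If $q_l\neq0$ has degree $t_l$ and leading coefficient $f_l$, then $f_l(y)=\alpha^{e-l-t_l}f_l(x)$. This gives (i) unless $l+t_l=e$ for all such $l$.

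Assume that (i) fails. By (3.3), $Q\neq S^e$, since the orbit of $z$ is infinite and $\alpha_\gamma\ne0$. So some $q_l$ has positive degree. In the multiplicative case this is already a contradiction. Otherwise, the mean $s\in K$ of the roots of $q_l$ satisfies $s(y)=\alpha s(x)+\beta$.

It remains to bound $\deg s$. A pole of $s$ in the orbit of $z$ would propagate to infinitely many points, so there is none. Thus $\beta_\gamma=s(p_\gamma)-\alpha_\gamma s(z)$. The image of $W$ under $Q\mapsto Q(S,s-s(z)S)$ is therefore a subspace of $K[S]$ which is stable and satisfies (3.3). If it were nonzero, the argument just given would yield (i). So it is zero, and $T+s(z)S-s$ divides $Q_0$.

Define the height of a nonzero polynomial over $K$ to be $-\sum_p\min\operatorname{ord}_p(\text{coefficients})$. It is nonnegative, and additive in products by Gauss's lemma. The linear factor has height $\deg s$, and $Q_0$ has height at most $m$. This proves (ii). ∎

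### 3.3. Residues and the isoperimetric inequality

Put $M_0=512$, which is the value of $M$ for $\varepsilon=1/8$. For the rest of this section put
$$\varepsilon=\frac1{64\,M_0\,R\cdot R!},\qquad M=\lceil8/\varepsilon^2\rceil .$$

**Proposition 3.4.** *Suppose there is no invariant pluridifferential of weight at most $M$. Then $|D|=O\bigl((|\partial D|+1)^2\bigr)$ for every finite set $D$.*

*Proof.* By Lemma 2.4 and Theorem 2.3(2), we have $b(n)>n(n+1)/2$. Put $N=|D|$ and $\delta=|\partial D|+1$, and suppose that $N>B\delta^2$, where $B$ is a sufficiently large bounded number.

We shall apply Proposition 3.3 twice. Choose $n=O(\sqrt N)$ such that $n>L$ and $b(n-L)>LN$ for both values of $L$. Then
$$n\delta=O(N/\sqrt B),\tag{3.4}$$
which is as small a multiple of $N$ as we need.

**Step 1: an affine cocycle with a section over $D$.** Choose $o\notin D$, and a nonzero $1$-form $\varpi$ with boundedly many zeros and poles, none of them in $D$. A general section of $\Omega_X^1((2g+2)[o])$ will do. Put $\lambda=y^*\varpi/x^*\varpi$. Choose a $1$-form $\vartheta$ whose only poles are simple, with residue $1$ at each point of $D$ and residue $-N$ at $o$.

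Let $\Sigma$ consist of $\Sigma_0$, $\partial D$, and the edges with an end in $\{o\}\cup\operatorname{supp}\operatorname{div}\varpi$. Then $|\Sigma|=O(\delta)$. The form
$$\nu=2(y^*\vartheta-x^*\vartheta)-d\log\lambda$$
has only simple poles. They all lie in $\Sigma$, because the residues cancel at the other edges inside $D$. Hence the cocycle
$$\alpha=1/\lambda,\qquad\beta=\nu/y^*\varpi$$
has $\alpha^{\pm1},\beta$ regular outside $\Sigma$, and $\deg\alpha+\deg\beta=O(\delta)$.

For $p\in D$, take a germ of $1$-form $\eta_p$ with a double pole and zero residue at $p$. Put
$$a(p)=\left(\frac{d\log(\eta_p/\varpi)+2\vartheta}{\varpi}\right)(p).$$
The numerator is regular at $p$. Two choices of $\eta_p$ differ by a factor $\text{const}\cdot(1+O(t^2))$ in a local parameter $t$, so $a(p)$ does not depend on the choice.

If $c\notin\Sigma$ runs from $p\in D$ to $q$, we may choose the germs so that $x^*\eta_p=y^*\eta_q$ near $c$. Then
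$$y^*\bigl(d\log(\eta_q/\varpi)+2\vartheta\bigr)=x^*\bigl(d\log(\eta_p/\varpi)+2\vartheta\bigr)+\nu,$$
that is, $a(q)=\alpha(c)a(p)+\beta(c)$.

By (3.1) and (3.4), Proposition 3.3 applies. Its alternative (i) would make $f\varpi^j$ invariant, which is excluded. So we obtain $s$ as in (ii), with $\deg s\leq\varepsilon N$.

**Step 2: a small invariant divisor.** The form $\sigma=s\varpi-2\vartheta$ satisfies $y^*\sigma-x^*\sigma=-d\log\lambda$. Taking residues at each edge shows that
$$\rho(p)=\operatorname{res}_p\sigma+\operatorname{ord}_p\varpi+1$$
is compatible.

Let $E$ consist of $o$, the poles of $s$, and the support of $\operatorname{div}\varpi$. Then $|E|\leq2\varepsilon N$. Outside $E$, the function $\rho$ equals $-1$ on $D$ and $1$ off $D$. The residue theorem gives $\sum_p(\rho(p)-1)=2g-2$. Hence
$$\sum_{p\in E}(\rho(p)-1)=2g-2+2|D\smallsetminus E|\geq N.$$
On an orbit not contained in $E$, the values of $\rho$ are rational numbers of absolute value at most $R$, by Lemma 2.2. Since $R|E|<N$, there must be an orbit $E_0\subseteq E$ on which $\rho\neq0$.

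Fix $p_0\in E_0$ and put
$$Z=\sum_{p\in E_0}R!\,\frac{\rho(p)}{\rho(p_0)}\,[p].$$
By Lemma 2.2 the coefficients are positive integers at most $R\cdot R!$. Compatibility and our choice of $\varepsilon$ give
$$x^*Z=y^*Z,\qquad0<\deg Z\leq\frac N{32M_0}.$$

**Step 3: a multiplicative cocycle.** Put $D_1=D\smallsetminus E_0$, so that $\partial D_1\subseteq\partial D$. Write $|D_1|=l\deg Z+e$ with $0\leq e<\deg Z$. Every divisor class of degree $g$ is effective. So there are an effective divisor $Y$ of degree $g$ and a function $\phi\in K^\times$ with
$$\operatorname{div}\phi=D_1-lZ+Y-(e+g)[o].$$
Put $D_2=D_1\smallsetminus\operatorname{supp}Y$, which has $N_2\geq N/2$ points. Add to $\Sigma$ the edges with an end in $\operatorname{supp}Y$. The function
$$\alpha'=\frac{\phi(y)}{\lambda\,\phi(x)}$$
is a unit outside $\Sigma$. As $\phi$ has simple zeros on $D_2$, the values $a'(p)=(d\phi/\varpi)(p)$ are nonzero there. By l'Hôpital's rule, $a'(y(c))=\alpha'(c)a'(x(c))$ for $c\notin\Sigma$ with $x(c)\in D_2$.

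On a path curve $P$ of length $n'\leq n$, the terms involving $Z$ cancel and those involving $o$ telescope:
$$\operatorname{div}\frac{\phi(v_{n'})}{\phi(v_0)}=\sum_{j=1}^{n'}c_j^*(y^*-x^*)(D_1+Y)-(e+g)\bigl(v_{n'}^*[o]-v_0^*[o]\bigr).$$
The positive and negative parts of $(y^*-x^*)(D_1+Y)$ have degree $O(\delta)$. By (3.4),
$$\deg\alpha'_P\leq\bigl(e+O(n\delta)\bigr)d_P\leq\frac{N_2\,d_P}{4M_0}.$$
So the multiplicative case of Proposition 3.3 applies to $D_2$, with $1/8$ in place of $\varepsilon$. It gives $(\alpha')^j=f(y)/f(x)$ with $1\leq j\leq M_0$. Then $f\phi^{-j}\varpi^j$ is an invariant pluridifferential of weight at most $M$, a contradiction. ∎

*Proof of Theorem 1.2.* If $\mathcal O$ is finite, Proposition 2.7 gives (1) or (2). If $\mathcal O$ is infinite and there is an invariant pluridifferential of weight at most $M$, Proposition 2.6 gives (2). Otherwise Lemma 3.1 or Proposition 3.4 gives (3). ∎

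### 3.4. Basic examples

**Example 3.5.** Consider the Hecke correspondence $T_2$ on the $j$-line. One branch at the cusp is $q\mapsto q^2$, so the generic orbit is infinite. An invariant pluridifferential of weight $w$ would have leading term $a\,(dq/q)^w$ there, with $2^wa=a$. So in characteristic zero $T_2$ is not flat, and it satisfies (3).

In large characteristic $p$, the same argument excludes (1) and (2). Yet the supersingular points form a set of at least $(p-1)/12$ points with empty boundary. Thus Theorem 1.2 does not extend uniformly to positive characteristic, where the sum of residues in Step 2 sees $N$ only modulo $p$.

## 4. Rational solutions

### 4.1. Reminders and notation

In this section $k$ is as in Theorem 1.1. We use the standard algorithms for factorization, normalization, Riemann–Roch spaces, algebraic Puiseux series, and quantifier elimination over $k$.

For bounding poles, we may replace $F$ by $(F,1)$ and so assume that $H=0$. On transposed components we use the matrix $A^{-1}$. Let $\operatorname{ord}$ of a vector or matrix be the least order of its entries. Every solution satisfies
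$$e_y(c)\operatorname{ord}_{y(c)}F\geq e_x(c)\operatorname{ord}_{x(c)}F+\operatorname{ord}_cA.\tag{4.1}$$
Let $\Sigma$ consist of $\Sigma_0$ and the poles of $A^{\pm1}$. Let $U$ be the union of the finite components of the graph obtained by deleting $\Sigma$. By (4.1), the poles of every solution lie in $U$.

We need two standard facts.

**Lemma 4.1.** *Let $\mathbb G$ be $\mathbb G_a$, $\mathbb G_m$ or an elliptic curve, and let $s\in\mathbb G(k)$. If $s$ has infinite order, this can be certified in finite time. Given $u\in\mathbb G(k)$, one can then compute a bound for any integer $n$ with $ns=u$.*

*Proof.* For $\mathbb G_a$, test whether $u/s\in\mathbb Z$. Otherwise search for a specialization of the data to a number field at which $s$ has positive (canonical) height. One exists, by Néron's specialization theorem in the elliptic case [Se2, §11.1]. Comparing heights bounds $|n|$. ∎

**Lemma 4.2.** *Let a group $G'$ act with finitely many vertex orbits on an infinite, connected, locally finite graph. Then all its vertex orbits are infinite. A homomorphism from $G'$ to an abelian group that takes finitely many values on each vertex stabilizer has finitely generated image.*

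*Proof.* Each orbit is within bounded distance of every vertex, so it is infinite. By connectedness, $G'$ is generated by finitely many vertex stabilizers and finitely many further elements. ∎

### 4.2. Locating the poles

**Definition 4.3.** A *translation cover* consists of:

- a finite map of curves $\psi:X'\to X$, and a nonconstant rational map $\pi$ from $X'$ to a connected one-dimensional algebraic group $\mathbb G$;
- an element $s\in\mathbb G(k)$ of infinite order;
- a curve $P'$ finite over a path curve, with maps $x',y':P'\to X'$ lifting the first and last vertex maps, such that $\pi\circ y'=\pi\circ x'+s$.

**Proposition 4.4.** *If $\Gamma$ is flat and $\mathcal O$ is infinite, then a translation cover exists.*

*Proof.* Let $\omega$ be invariant of weight $j$, and let $\omega_1$ be a $1$-form of $\overline K$ with $\omega_1^j=\xi^*\omega$. Its stabilizer $G_0$ has finite index in $G$. It is a rational form on a finite cover $X'$ of $X$, with $k(X')\subset\overline K$.

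By Rosenlicht's theory [Se1, Ch. V], $\omega_1=\pi^*\vartheta$, where $\pi$ is a rational map from $X'$ to a generalized Jacobian $\mathbb G$ and $\vartheta$ is a translation-invariant form. Divide $\mathbb G$ by the largest connected subgroup on which $\vartheta$ vanishes. Then $\vartheta$ vanishes on no curve in $\mathbb G$, since otherwise it would vanish on the subgroup generated by a translate of that curve through $0$.

Regard $\pi$ as a point of $\mathbb G(\overline K)$. For $\sigma\in G_0$, the point $s(\sigma)=\sigma\pi-\pi$ pulls $\vartheta$ back to zero, so it is constant. Thus $s:G_0\to\mathbb G(k)$ is a homomorphism.

It takes finitely many values on each vertex stabilizer, since $\pi$ has finitely many conjugates over each $k(\eta)$. Its image is infinite, since $G_0\xi$ is infinite and $\xi$ is algebraic over $k(\pi)$. By Lemma 4.2, some $s=s(\sigma)$ has infinite order.

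Both $\pi$ and $\pi+s$ are generic points of the closure of $\pi(X')$. That curve is therefore stable under $s$, and hence is a coset of a connected one-dimensional subgroup containing $s$. Translate $\pi$ and replace $\mathbb G$ by this subgroup. Finally, let $k(P')\subset\overline K$ be generated by $k(X')$, $\sigma k(X')$, and the edges of a path from $\xi$ to $\sigma\xi$. ∎

**Lemma 4.5.** *Suppose that (3) of Theorem 1.2 holds, or that a translation cover is given. Then $\mathcal O$ is infinite, and one can compute a finite set containing $U$.*

*Proof.* If $\mathcal O$ were finite, all orbits would be finite and $U$ would be $X(k)$. So it suffices to prove the second assertion.

Suppose (3) holds. Any finite union of the components making up $U$ has its boundary in $\Sigma$, so $|U|\leq N_0=B(|\Sigma|+1)^2$. Thus $U$ consists of the points lying in some set of at most $N_0$ points whose boundary is contained in $\Sigma$. Quantifier elimination computes it.

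Now suppose a translation cover is given. Finitely many points $w\in P'$ have a path that uses $\Sigma$. Let $\Lambda$ be the set of those values $\pi(x'(w))$ which lie in $\mathbb G(k)$. Take $p\in U$ and $p'\in\psi^{-1}(p)$. Setting aside a computable finite set, we may assume that $\pi(p')\in\mathbb G(k)$.

Choose points $w_i\in P'$, for $i\in\mathbb Z$, with $x'(w_0)=p'$ and $x'(w_{i+1})=y'(w_i)$. Then $\pi(x'(w_i))=\pi(p')+is$. So the resulting path through $p$ visits infinitely many points in each direction, and must use $\Sigma$ in each direction. Hence
$$\pi(p')+is\in\Lambda,\qquad\pi(p')-i's\in\Lambda$$
for some $i\geq0$ and $i'\geq1$. Then $(i+i')s\in\Lambda-\Lambda$, and Lemma 4.1 bounds $i+i'$. This confines $p$ to a computable finite set. ∎

### 4.3. Bounding the orders of the poles

**Lemma 4.6.** *Suppose $\mathcal O$ is infinite and the orbit of $p$ is finite. Then one can compute a lower bound for $\operatorname{ord}_pF$, valid for all solutions $F$.*

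*Proof.* Let $t$ be a local parameter at $p$. Extend $K\subset k((t))$ to an embedding of $\overline K$ in the field of Puiseux series, with valuation $v$. Every point of $\mathcal O$ then has a centre in $X(k)$, which lies in the finite orbit of $p$.

Substituting for $t$ a Puiseux series of positive valuation, with a compatible choice of roots, is an automorphism of the Puiseux field. Let $G'$ be the group of such substitutions that preserve $\mathcal O$. Two points of $\mathcal O$ with the same centre differ by a substitution, which necessarily preserves $\mathcal O$. So $G'$ has finitely many orbits on $\mathcal O$.

We claim that some $\sigma\in G'$ has one of the following forms, with $\lambda\neq0$:

(a) $\sigma t=\lambda t^\mu+\cdots$ with $\mu\neq1$;

(b) $\sigma t=\lambda t+\cdots$ with $\lambda$ not a root of unity;

(c) $\sigma t=t+\lambda t^{1+\mu}+\cdots$ with $\mu>0$.

Suppose that (a) and (b) never occur. Then the leading coefficient of $\sigma t$ is a homomorphism from $G'$ to the roots of unity. It depends only on $\sigma\xi$, so it takes finitely many values on each vertex stabilizer. By Lemma 4.2 its image is finite and $G'\xi$ is infinite. So its kernel contains an element that moves $\xi$, and this element has the form (c).

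We find such a $\sigma$ by exploring $\mathcal O$. In case (c), we choose the roots of $\sigma t$ with leading coefficient $1$.

Multiplying $A$ along paths expresses each $F(\sigma^i\xi)$ as a known matrix times $F(\xi)$. So for a fixed entry $f$ of $F$, the elements $f,\sigma f,\dots,\sigma^rf$ are $r+1$ known linear forms in $r$ unknowns. We can therefore compute a nontrivial relation, independent of $F$,
$$\sum_{i=0}^ra_i\,\sigma^if=0,\qquad a_i\in\overline K.$$
Suppose $f\neq0$ and put $m=v(f)$.

In case (a), two of the finite numbers $v(a_i)+\mu^im$ must coincide. This leaves finitely many computable values of $m$.

In case (b), comparing leading terms shows that $\lambda^m$ is a root of a known nonzero polynomial. Lemma 4.1 bounds $m$.

In case (c), rewrite the relation as $\sum a_i'(\sigma-1)^if=0$. Scaling $f$ so that $f=t^m+\cdots$, we have
$$(\sigma-1)^if=\lambda^i\,m(m+\mu)\cdots\bigl(m+(i-1)\mu\bigr)\,t^{m+i\mu}+\text{higher terms}.$$
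The indices minimizing $v(a_i')+i\mu$ give a polynomial equation for $m$. It is nontrivial, because its terms have distinct degrees in $m$. ∎

*Proof of Theorem 1.1.* Compute $B$ as in Theorem 1.2, and explore $\mathcal O$ to see whether it has at most $B$ points. If it has more, run the test of Remark 2.1. If the test finds no invariant pluridifferential, then (3) holds. If it finds one, continue exploring $\mathcal O$ while searching through all candidate translation covers. By Proposition 4.4 and Lemma 4.1, one of these two processes terminates. Thus we either obtain the whole of a finite $\mathcal O$, or arrive in the situation of Lemma 4.5.

If $\mathcal O$ is finite, take a nonconstant $f\in K$. Some coefficient $u$ of $\prod_{\eta\in\mathcal O}(T-f(\eta))$ is nonconstant, and it satisfies $u(x)=u(y)$. Then (1.1) is a $k(u)$-linear equation between finite-dimensional $k(u)$-spaces, which we solve.

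Otherwise, compute a finite set $U'\supseteq U$ and explore the orbit of each $p\in U'$. If we reach a point outside $U'$, then $F$ is regular there, and (4.1) bounds $\operatorname{ord}_pF$ from below. If we do not, the orbit is finite and Lemma 4.6 gives a bound. We obtain a divisor $E$ such that every solution lies in $\mathcal L(E)^r$. What remains is linear algebra over $k$. ∎

## 5. Applications

### 5.1. Separated variables and decoupling

Here $k$ is as in Theorem 1.1.

**Corollary 5.1.** *Let $u:C\to X$ and $v:C\to Y$ be nonconstant maps of curves. Given $A\in\mathrm{GL}_r(k(C))$ and $H\in k(C)^r$, one can compute all $F_1\in k(X)^r$ and $F_2\in k(Y)^r$ such that*
$$F_2(v)=A\,F_1(u)+H.$$

*Proof.* Let $\Gamma$ be the normalization of $C\times_YC$, with projections $c_1,c_2$, and put $x=u\circ c_1$ and $y=u\circ c_2$. An element of $k(C)$ comes from $Y$ exactly when its two pullbacks to $\Gamma$ agree. So the equation is equivalent to
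$$A(c_2)F_1(y)+H(c_2)=A(c_1)F_1(x)+H(c_1),$$
with $F_2$ determined by $F_1$. Theorem 1.1 applies. ∎

Take $X=Y=\mathbb P^1$, and let $C$ be the normalization of an irreducible plane curve on which neither coordinate is constant. The case $r=1$, $A=-1$ computes all decompositions $h=f(x)+g(y)$ of a rational function on $C$. This solves [Bu1, Problem 1]. The case $r=1$, $A=h$, $H=0$ likewise computes all decompositions $h=f(x)g(y)$. Since $k$ may contain parameters, this includes the decoupling problem of [BH] with no finiteness assumption on the orbit.

### 5.2. Exceptional finite orbits

**Corollary 5.2.** *Let $k$ be any algebraically closed field of characteristic zero. If the generic orbit is infinite, then the union of all finite orbits has at most $B(\kappa)$ points. Over the fields of Theorem 1.1, this union is computable.*

*Proof.* Alternative (2) or (3) of Theorem 1.2 holds. In case (2), apply Proposition 2.6(1). In case (3), note that a finite union of finite orbits has empty boundary. Given the bound, quantifier elimination computes the union. ∎

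This supplies the bound left open in [Be]. For a plane curve, the correspondence constructed in the proof of Corollary 5.1 has genus and degrees bounded in terms of the degree of the curve, by Hurwitz's formula. So Corollary 5.2 also answers [Bu2, Problem 1], with a bound depending only on that degree.
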